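\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{d\!\log}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathscr F}
\newcommand{\cI}{\mathscr I}
\newcommand{\cK}{\mathscr K}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cU}{\mathscr U}
\newcommand{\hX}{\mathcal X}
\newcommand{\hY}{\mathcal Y}
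\newcommand{\hU}{\mathcal U}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\tE}{\widetilde E}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{On symbols in the $p$-adic vanishing cycles\\ of log smooth families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec1}

Let $O_K$ be a henselian discrete valuation ring whose fraction field $K$ has
characteristic $0$ and whose residue field $k$, possibly imperfect, has
characteristic $p>0$. Consider a regular flat $O_K$-scheme $X$ of finite type,
its reduced special fiber $Y$, and a horizontal divisor $D$, possibly empty,
such that $Y\cup D$ has normal crossings. The immersions
\[ Y \overset{i}{\lra} X \overset{\psi}{\longleftarrow}
   U:=X\smallsetminus(Y\cup D) \]
give rise to \'etale sheaves on $Y$
\[ G:=i^*\psi_*\cO_U^\times, \qquad
   M^q_n:=i^*R^q\psi_*\mu_{p^n}^{\otimes q}. \]
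Regular local rings are factorial, so Kummer theory identifies $M^1_n$ with
$G/p^n$. We write $\{x_1,\dots,x_q\}$ for the cup product of the classes of
local sections $x_1,\dots,x_q$ of $G$. This defines the symbol map
\[ \varrho^q_n:\cK^M_q/p^n\lra M^q_n, \]
where $\cK^M_q$ is the quotient of $G^{\otimes q}$ by the Steinberg relations.
Bloch and Kato \cite{BK} showed that $\varrho^q_n$ is onto for smooth families,
and Hyodo \cite{H} did so for semistable families. Saito and Sato \cite{SS}
treated the following larger class, under the assumption that $K$ contains a
primitive $p$-th root of unity. The aim of this note is a short proof of their
theorem.

\begin{defn}[\cite{SS}, Definition 5.2]\label{def:qls}
For a prime element $\pi$ of $O_K$ and a non-zero
$e=(e_1,\dots,e_d)\in\bN^d$, put
\[ X_e:=\Spec\big(O_K[T_1,\dots,T_d]/(T_1^{e_1}\cdots T_d^{e_d}-\pi)\big),
   \qquad D_e:=\Big\{\prod_{e_j=0}T_j=0\Big\}. \]
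The pair $(X,D)$ is \emph{quasi-log smooth} if it is \'etale locally isomorphic
to pairs of the form $(X_e,D_e)$.
\end{defn}

The theorem also describes the top quotient of $M^q_1$, for which we need two
more sheaves. Let $\cI$ be the ideal of $Y$, and let $\cU^1M^q_n$ be the
subsheaf generated by the symbols whose first entry lies in $1+i^*\cI$. Let
$\tom^1_Y$ be the quotient of
$\Omega^1_{Y/\bZ}\oplus(\cO_Y\otimes_\bZ G)$ by the $\cO_Y$-linear relations
\[ d\bar x=\bar x\,\dlog x \qquad
   \big(x\in i^*(\cO_X\cap\psi_*\cO_U^\times)\big), \]
where $\dlog x:=1\otimes x$ and $\bar x$ is the image of $x$ in $\cO_Y$. Put
$\tom^q_Y:=\bigwedge^q\tom^1_Y$, and let $\tom^q_{Y,\log}$ be the image of
$\dlog:G^{\otimes q}\to\tom^q_Y$.

\begin{thm}\label{thm:main}
Let $(X,D)$ be quasi-log smooth over $O_K$, and let $q,n\ge1$.
\begin{enumerate}
\item[{\rm(1)}] The symbol map $\varrho^q_n$ is surjective.
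\item[{\rm(2)}] There is an isomorphism
$M^q_1/\cU^1M^q_1\cong\tom^q_{Y,\log}$ taking the class of
$\{x_1,\dots,x_q\}$ to $\dlog x_1\wedge\dots\wedge\dlog x_q$.
\end{enumerate}
\end{thm}

This is \cite{SS}, Theorems 1.1 and 5.4, with the hypothesis on roots of unity
removed.

The proof in \cite{SS} connects $X_e$ to a smooth family by a chain of
blow-ups, following Tsuji \cite{T}. The non-trivial fibers of each blow-up are
projective lines, and the obstruction to moving one step up the chain lies in
$H^1$ of a sheaf of symbols along such a line. Showing that it vanishes takes up
most of that paper. It requires a Cartier isomorphism for $\tom^\bullet_Y$, a
second Cartier isomorphism due to Kato for twists of this complex, and the
determination of the graded quotients of a multi-index filtration on
$\cU^1M^q_1$. The chain starts from the Bloch--Kato theorem for smooth families,
which must first be extended to allow a horizontal divisor.

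We keep the blow-ups but need none of these results. Our first ingredient is
that \emph{all entries of a symbol but one can be taken to be monomials}
$cT_1^{a_1}\cdots T_d^{a_d}$ with $c\in K^\times$. At the generic points of $Y$
this comes down to a tangent space computation in an algebraic group
(\S\S\ref{sec2}--\ref{sec3}). Monomials are global sections of $G$ on the
blow-ups. Hence the sheaf generated by such symbols is a quotient of a direct
sum of copies of $M^1_n$, and only $H^1$ of $M^1_n$ has to be controlled. Our
second ingredient is that this $H^1$ vanishes for a formal reason: vanishing
cycles inject into their generic stalks, and this injectivity can be carried
along in the same induction. Finally, the argument for a blow-up applies equally
to the projection $\bP^1_X\to X$, so the induction can start in relative
dimension zero. The only results on symbols that we quote are those of Bloch and
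Kato on \emph{fields} (Fact \ref{fact:BK}). In particular, generation by symbols
for smooth and semistable families is reproved along the way.

Several ideas come from earlier work. The use of the $p$-cohomological dimension
of a projective line to lift sections with finite support goes back to
\cite{BK}, \S6 and \cite{H}; for injectivity theorems see also Gabber
\cite{Ga}. The chain of blow-ups and the treatment of non-closed points by
enlarging the base are taken from \cite{T} and \cite{SS}, \S5, and the sheaf
$\cO(-1)$ in Sublemma \ref{sub:H1} already appears in \cite{SS}, \S6. Among
later results, L\"uders and Morrow \cite{LM} prove bijectivity of the symbol map
in the smooth case, and Bhatt and Mathew \cite{BM} identify, for any regular
$X$, the subsheaf generated by symbols of units of $\cO_X$ with a syntomic
cohomology sheaf. We use neither.

Throughout, sheaves and cohomology are \'etale, and the germ of a section at a
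point means its germ at a geometric point above that point.

\section{Logarithmic forms over a separably closed field}\label{sec2}

For a field $F$ of characteristic $p$, let
$\Omega^q_{F,\log}\subset\Omega^q_F$ be the subgroup generated by the forms
$\dlog u_1\wedge\dots\wedge\dlog u_q$ with $u_j\in F^\times$. In particular
$\Omega^0_{F,\log}=\bZ/p$.

\begin{prop}\label{prop:forms}
Assume that $F$ is separably closed, and let $B\subset F^\times$ be a subset
with $F=F^p(B)$. For $q\ge1$, the group $\Omega^q_{F,\log}$ is generated by the
forms
\[ \dlog f\wedge\dlog b_2\wedge\dots\wedge\dlog b_q \qquad
   (f\in F^\times,\ b_2,\dots,b_q\in B). \]
\end{prop}

We have not found this statement in the literature. For related results on the
length of symbols in small $p$-rank see \cite{BH}, \S3. For $q=1$, the algebraic
group used below is the one studied by Oesterl\'e \cite{Oe}, Chapter VI.

\begin{proof}
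Let $u_1,\dots,u_q\in F^\times$. The field $F_0:=F^p$ is separably closed.
Choose a minimal subset $\{b_1,\dots,b_m\}$ of $B$ such that
$F_1:=F_0(b_1,\dots,b_m)$ contains all the $u_j$, and put
$W^\bullet:=\Omega^\bullet_{F_1/F_0}$. By minimality the $b_j$ form a $p$-basis
of $F_1/F_0$. Thus $W^r$ has the $F_1$-basis
\[ \beta_I:=\dlog b_{i_1}\wedge\dots\wedge\dlog b_{i_r}
   \qquad (I=\{i_1<\dots<i_r\}). \]
Since $W^\bullet$ maps to $\Omega^\bullet_{F/F_0}=\Omega^\bullet_F$, it is
enough to solve the equation
\begin{equation}\label{eq:solve}
 \dlog u_1\wedge\dots\wedge\dlog u_q
   =\sum_{|J|=q-1}\dlog f_J\wedge\beta_J \quad\text{in } W^q
\end{equation}
with $f_J\in F_1^\times$.

We regard finite-dimensional $F_0$-vector spaces as vector groups over $F_0$.
The map
\[ \Phi:W^q\lra W^q,\qquad \sum a_I\beta_I\longmapsto\sum a_I^p\beta_I \]
is given, in $F_0$-linear coordinates, by linear combinations of $p$-th powers
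of the coordinates. It is therefore an endomorphism of algebraic groups with
zero differential. It follows that
\[ N:=\operatorname{Ker}\big(1-\Phi:W^q\lra W^q/dW^{q-1}\big) \]
is a smooth algebraic group with Lie algebra $dW^{q-1}$.

Let $R$ be the Weil restriction of $\bG_m$ from $F_1$ to $F_0$. It is a dense
open subscheme of the affine space $F_1$, and $R(F_0)=F_1^\times$. Consider the
morphism of $F_0$-varieties
\[ \delta:R^q\lra W^q,\qquad
   (f_1,\dots,f_q)\longmapsto\dlog f_1\wedge\dots\wedge\dlog f_q. \]
Modulo $dW^{q-1}$, the map $\Phi$ is the inverse Cartier operator, which fixes
logarithmic forms. So $\delta$ sends the dense set $R^q(F_0)$ into $N$. As $R^q$
is reduced and connected, $\delta$ factors through the identity component $N^0$.
In particular we have a homomorphism of smooth algebraic groups
\[ \varphi:\prod_{|J|=q-1}R\lra N^0,\qquad
   (f_J)\longmapsto\sum_J\dlog f_J\wedge\beta_J. \]
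Its differential at the identity is
\[ (a_J)\longmapsto\sum_J da_J\wedge\beta_J=d\Big(\sum_J a_J\beta_J\Big), \]
which maps onto $dW^{q-1}$. Hence $\varphi$ is smooth, and its image is an open
subgroup of $N^0$, thus all of $N^0$. The fiber of $\varphi$ over
$\delta(u_1,\dots,u_q)$ is then a non-empty smooth scheme over the separably
closed field $F_0$. It has a rational point, which solves \eqref{eq:solve}.
\end{proof}

\section{Structure of the generic stalks}\label{sec3}

In this section $L$ is a henselian discrete valuation field of characteristic
$0$, with valuation ring $O_L$, prime element $\varpi$ and residue field $F$ of
characteristic $p$. Let $q\ge1$ and $k_q:=K^M_q(L)/p$. For $m\ge1$, let
$\cU^mk_q$ be the subgroup generated by the symbols whose first entry lies in
$1+\varpi^mO_L$. It is zero for large $m$ by Hensel's lemma.

\begin{fact}[Bloch--Kato]\label{fact:BK}
Let $x$ range over $O_L$ and the $u_j$ over $O_L^\times$, and denote residue
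classes by a bar.
\begin{enumerate}
\item[{\rm(1)}] The symbol map
$K^M_q(L)/p^n\to H^q(L,\mu_{p^n}^{\otimes q})$ is bijective for all $n\ge1$.
\item[{\rm(2)}] There is an isomorphism
$\Omega^q_{F,\log}\oplus\Omega^{q-1}_{F,\log}\cong k_q/\cU^1k_q$ with
\begin{align*}
(\dlog\bar u_1\wedge\dots\wedge\dlog\bar u_q,\,0)
  &\longmapsto\{u_1,\dots,u_q\},\\
(0,\,\dlog\bar u_1\wedge\dots\wedge\dlog\bar u_{q-1})
  &\longmapsto\{u_1,\dots,u_{q-1},\varpi\}.
\end{align*}
\item[{\rm(3)}] For $m\ge1$ there is a surjective homomorphism
$\Omega^{q-1}_F\oplus\Omega^{q-2}_F\to\cU^mk_q/\cU^{m+1}k_q$ with
\begin{align*}
(\bar x\,\dlog\bar u_1\wedge\dots\wedge\dlog\bar u_{q-1},\,0)
  &\longmapsto\{1+\varpi^mx,u_1,\dots,u_{q-1}\},\\
(0,\,\bar x\,\dlog\bar u_1\wedge\dots\wedge\dlog\bar u_{q-2})
  &\longmapsto\{1+\varpi^mx,u_1,\dots,u_{q-2},\varpi\}.
\end{align*}
\end{enumerate}
\end{fact}

In \cite{BK}, (1) is Theorem 5.12, (2) is contained in Theorem 2.1 and Lemma
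5.3, and (3) is (4.3). See also the exposition \cite{N}.

\begin{cor}\label{cor:generic}
Assume that $F$ is separably closed. Let $\Lambda\subset L^\times$ be a subgroup
containing $\varpi$, such that the image $B$ of $\Lambda\cap O_L^\times$ in $F$
satisfies $F=F^p(B)$.
\begin{enumerate}
\item[{\rm(1)}] $\cU^1k_q$ is generated by the symbols
$\{f,\lambda_2,\dots,\lambda_q\}$ with $f\in1+\varpi O_L$ and
$\lambda_j\in\Lambda$.
\item[{\rm(2)}] $H^q(L,\mu_{p^n}^{\otimes q})$ is generated by the symbols
$\{f,\lambda_2,\dots,\lambda_q\}$ with $f\in L^\times$ and
$\lambda_j\in\Lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
The forms $\dlog b$ with $b\in B$ span $\Omega^1_F$ over $F$. So in Fact
\ref{fact:BK}\,(3) it suffices to take the $u_j$ in $\Lambda$, and (1) follows
by descending induction on $m$. By Proposition \ref{prop:forms} and Fact
\ref{fact:BK}\,(2), the symbols in (2) generate $k_q/\cU^1k_q$. By (1) they
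generate $k_q=K^M_q(L)/p$, hence also $K^M_q(L)/p^n$. Now apply Fact
\ref{fact:BK}\,(1).
\end{proof}

\section{Surjectivity of the symbol map}\label{sec4}

We deduce Theorem \ref{thm:main} from Theorem \ref{thm:purity} below, which says
that membership in certain subsheaves can be tested at the generic points of
$Y$. We then reduce Theorem \ref{thm:purity} to Lemma \ref{lem:key}. The base
ring varies in the induction, so we work in the following generality. The
integer $n\ge1$ is fixed.

\begin{setting}\label{set:model}
Let $O_K$ be any discrete valuation ring of mixed characteristic $(0,p)$, not
necessarily henselian, and let $\Lambda_0\subset K^\times$ be a subgroup
containing $-1$. A \emph{model of dimension $d$} is a scheme $X=X_e$ as in
Definition \ref{def:qls}, with $e\in\bN^d$, together with the group
\[ \Lambda:=\langle\Lambda_0,T_1,\dots,T_d\rangle\subset\cO(U)^\times,
   \qquad U=X[1/T_1\cdots T_d]. \]
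The scheme $X$ is regular, and the $T_j$ vanishing at a point of $Y$ are part of
a regular system of parameters there. With $t:=\prod_{e_j>0}T_j$ we have
$\cI=t\cO_X$ and $Y=\Spec\big(k[T_1,\dots,T_d]/(t)\big)$.
\end{setting}

It is convenient to treat all degrees and twists together. For a $K$-scheme $V$
and a model $X$, put
\[ \bH(V):=\bigoplus_{q\ge0,\,r\in\bZ}H^q(V,\mu_{p^n}^{\otimes r}),\qquad
   M:=\bigoplus_{q\ge0,\,r\in\bZ}M^{q,r},\quad
   M^{q,r}:=i^*R^q\psi_*\mu_{p^n}^{\otimes r}. \]
These are bigraded rings under the cup product. We have $M^{q,q}=M^q_n$ and
$M^{0,0}=\bZ/p^n$.

\begin{defn}\label{def:E}
(1) Consider the subsheaves of $M$
\[ P_1:=0,\qquad P_2:=M^{0,0}\oplus M^{1,1},\qquad P_3:=\cU^1M^1_n. \]
For $\nu=1,2,3$, let $E_\nu\subset M$ be the subsheaf generated by the products
$s\cup\{\lambda_1,\dots,\lambda_m\}$, where $s$ is a local section of $P_\nu$,
$m\ge0$ and $\lambda_j\in\Lambda$.

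(2) For a subsheaf $E\subset M$, let $\tE\supset E$ be the subsheaf whose
sections over an \'etale $Y$-scheme $V$ are those sections of $M$ whose germs at
all generic points of $V$ lie in $E$.
\end{defn}

Let $\bar y$ be a geometric point of $Y$. Write $X_{\bar y}$ for the strict
localization of $X$, and $Y_{\bar y}$, $U_{\bar y}$ for the inverse images of
$Y$, $U$ in it. An element of $M_{\bar y}=\bH(U_{\bar y})$ defines a section of
$M$ over $Y_{\bar y}$. It belongs to $\tE_{\bar y}$ if and only if its germs at
the generic points of $Y_{\bar y}$ lie in $E$. Indeed, in any \'etale
neighborhood of $\bar y$ these points map onto the generic points of the
components through $\bar y$, and the other components can be deleted. In
particular, the stalks of $E_\nu$ and $\tE_\nu$ at $\bar y$ depend only on
$(X_{\bar y},Y_{\bar y},U_{\bar y})$ and $\Lambda$.

\begin{thm}\label{thm:purity}
For every model we have $\tE_\nu=E_\nu$ for $\nu=1,2,3$.
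\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem
\ref{thm:purity}]
Both assertions are \'etale local, so we may assume that $X$ is a model. We take
$\Lambda_0=K^\times$. Let $\eta$ be the generic point of a component $\{T_j=0\}$
of $Y$. Then $X_{\bar\eta}=\Spec(O_L)$ and $U_{\bar\eta}=\Spec(L)$ with $L$ as
in \S\ref{sec3}. Here $\varpi=T_j$, and $F$ is a separable closure of
$k(T_l:l\ne j)$. Since $F$ is generated over $F^p$ by $k$ and the $T_l$ with
$l\neq j$, Corollary \ref{cor:generic} applies to $\Lambda$.

(1) Corollary \ref{cor:generic}\,(2) gives $M^q_n\subset\tE_2=E_2$, and the
component of $E_2$ of bidegree $(q,q)$ is generated by symbols.

(2) Let $n=1$. By (1), both $M^q_1/\cU^1M^q_1$ and $\tom^q_{Y,\log}$ are
quotients of $G^{\otimes q}$, and we have to show that the two kernels agree. We
first check that a section of either quotient is zero as soon as its germs at
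the generic points are zero.

If a section of $M^q_1$ lies in $\cU^1M^q_1$ at the generic points, then it lies
in $\tE_3=E_3$ by Corollary \ref{cor:generic}\,(1), and hence in $\cU^1M^q_1$.
This settles the first quotient. For the second, note that the stalk
$G_{\bar y}$ is the product of $\cO_{X,\bar y}^\times$ and the free abelian
group on those $T_l$ which vanish at $\bar y$. So $\tom^1_Y$ is obtained from
$\Omega^1_{Y/\bZ}$ by adjoining generators $\dlog T_l$ subject to
$dT_l=T_l\,\dlog T_l$. The relation $dt=0$ follows from these, and therefore
\[ \tom^1_Y=(\cO_Y\otimes_k\Omega^1_k)\oplus
   \bigoplus_{l=1}^d\cO_Y\,\dlog T_l . \]
Thus $\tom^q_Y$ is a free module on the reduced scheme $Y$, which settles the
second quotient.

It remains to compare the kernels at $\eta$. There
$\tom^q_{Y,\bar\eta}=\Omega^q_F\oplus(\Omega^{q-1}_F\wedge\dlog\varpi)$, and the
two kernels agree by Fact \ref{fact:BK}\,(1) and (2).
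\end{proof}

To prove Theorem \ref{thm:purity}, we attach to a model $X=X_e$ of dimension $d$
two kinds of proper morphisms $f:X'\to X$.
\begin{enumerate}
\item[(a)] $X'=\bP^1_X$, with affine coordinate $z$. It is covered by two copies
of the model $X_{(e_1,\dots,e_d,0)}$, whose last coordinates are $z$ and
$z^{-1}$.
\item[(b)] $d\ge2$, $e_2\ge1$, and $X'\subset\bP^1_X$ is the blow-up of $X$
along $\{T_1=T_2=0\}$. It is covered by the two models
\begin{align*}
 &X_{(e_1+e_2,\,e_2,\,e_3,\dots,e_d)}
   &&\text{with coordinates } T_1,\,T_2/T_1,\,T_3,\dots,T_d,\\
 &X_{(e_1,\,e_1+e_2,\,e_3,\dots,e_d)}
   &&\text{with coordinates } T_1/T_2,\,T_2,\,T_3,\dots,T_d.
\end{align*}
\end{enumerate}
In each case the two charts have the same open set $U'$ and the same group
$\Lambda'$. These are $U\times\bG_m$ and $\langle\Lambda,z\rangle$ in case (a),
and $U$ and $\Lambda$ in case (b). Hence the sheaves defined on the charts glue
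to sheaves $M'$, $P'_\nu$, $E'_\nu$, $\tE'_\nu$ on the reduced special fiber
$Y'$ of $X'$. Pull-back along $f$ takes $E_\nu$ into $E'_\nu$. The following
lemma is proved in \S\ref{sec5}.

\begin{lem}\label{lem:key}
Let $f:X'\to X$ be of type {\rm(a)} or {\rm(b)}. Assume that Theorem
\ref{thm:purity} holds for $X$, and that $E'_\nu$ and $\tE'_\nu$ have the same
stalks at all non-closed points of $Y'$ for $\nu=1,2,3$. Then
$\tE'_\nu=E'_\nu$ for $\nu=1,2,3$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:purity}, assuming Lemma \ref{lem:key}]
We use induction on $d$, for all $O_K$, $\pi$ and $\Lambda_0$ at once. If $d=1$,
then $Y$ is a single point and there is nothing to prove. Let $d\ge2$.

First let $y\in Y$ be a non-closed point on any model $X_e$ of dimension $d$.
The value at $y$ of some coordinate, say $T_d$, is transcendental over $k$. The
ring $O':=O_K[T_d]_{(\pi)}$ is a discrete valuation ring with prime element
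$\pi':=\pi T_d^{-e_d}$, and $y$ lies on the localization
\[ X_e\otimes_{O_K[T_d]}O'=\Spec\big(O'[T_1,\dots,T_{d-1}]/
   (T_1^{e_1}\cdots T_{d-1}^{e_{d-1}}-\pi')\big). \]
This is a model of dimension $d-1$ over $O'$. If we replace $\Lambda_0$ by
$\langle\Lambda_0,T_d\rangle$, it has the same group $\Lambda$. So $E_\nu$ and
$\tE_\nu$ agree at $y$ by induction. Consequently the hypothesis of Lemma
\ref{lem:key} on non-closed points holds whenever the charts of $X'$ have
dimension $d$.

We now use a second induction, on $e_1+\dots+e_d$, permuting the coordinates as
needed. If $e_d=0$, then $X_e$ is a chart of the morphism (a) for
$X_{(e_1,\dots,e_{d-1})}$. If no $e_j$ is zero, we may assume
$e_1\ge e_2\ge1$, and then $X_e$ is a chart of the morphism (b) for
$X_{(e_1-e_2,\,e_2,\dots,e_d)}$. In both cases the theorem is already known for
the base, and Lemma \ref{lem:key} gives it for $X_e$.
\end{proof}

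\section{Proof of Lemma \ref{lem:key}}\label{sec5}

Fix a closed point $y'$ of $Y'$ and put $x:=f(y')$. We have to show that
$E'_\nu$ and $\tE'_\nu$ agree at $y'$. In case (b) we may assume that $x$ lies
on the center, since $f$ is an isomorphism elsewhere. Write
$X_{\bar x}=\Spec(A)$, and let $\hX$, $\hY$, $\hU$ be the base changes of $X'$,
$Y'$, $U'$ to $X_{\bar x}$. We use the same names for sheaves on $Y'$ and their
inverse images on $\hY$. The scheme $\hX$ is closed in $\bP^1_A$, and its closed
fiber $C$ is the projective line over the separably closed residue field of $A$.

The curve $C$ has $p$-cohomological dimension at most one (\cite{SGA4}, X.5.2).
By proper base change (\cite{SGA4}, XII.5), every $p$-primary torsion sheaf
$\cF$ on $\hX$ satisfies
\[ H^a(\hX,\cF)=H^a(\hY,\cF|_{\hY})=H^a(C,\cF|_C), \]
and these groups vanish for $a\ge2$. Hence $H^1(\hY,-)$ is right exact on
$p$-primary torsion sheaves. Moreover the Leray spectral sequence for
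$\hU\hookrightarrow\hX$ reduces to an exact sequence
\begin{equation}\label{eq:leray}
 0\lra H^1(\hY,M')\lra\bH(\hU)\lra H^0(\hY,M')\lra0,
\end{equation}
in which the first map raises the degree $q$ by one.

\begin{sublem}\label{sub:class}
Let $E=E_\nu$ and $E'=E'_\nu$ for some $\nu$, and let $c$ be a closed point of
$C$. Suppose that the germs of $\gamma\in\bH(\hU)$ lie in $E'$ at all points of
$\hY$ other than $c$. Then
\[ \gamma\in E_{\bar x}+\{z\}\cup E_{\bar x}\ \text{ in case {\rm(a)}},\qquad
   \gamma\in E_{\bar x}\ \text{ in case {\rm(b)}}. \]
In particular the germ of $\gamma$ at $c$ lies in $E'$ as well, and $\gamma=0$
if $\nu=1$.
\end{sublem}

\begin{proof}
In case (b) we have $\hU=U_{\bar x}$. The center has codimension two, so it
contains no generic point of $Y_{\bar x}$, and $f$ is an isomorphism over these
points. Therefore $\gamma\in\tE_{\bar x}$, which equals $E_{\bar x}$ by the
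assumption on $X$.

In case (a) we have $\hU=U_{\bar x}\times\bG_m$. By homotopy invariance and
purity for smooth pairs (\cite{SGA4}, XV and XVI), we can write
\[ \gamma=\alpha+\{z\}\cup\beta \qquad
   \text{with }\alpha,\beta\in\bH(U_{\bar x}). \]
Replacing $z$ by $z^{-1}$ if necessary, we may assume that $c$ is not the point
$o:=\{z=0\}$ of $C$. Let $A'$ be the strict local ring of $\hX$ at $o$, and put
$V:=\Spec(A')\times_XU$. This is a limit of \'etale schemes over the affine line
over $U_{\bar x}$. Its divisor $\{z=0\}$ is $U_{\bar x}$, because $A'/zA'=A$.
Purity gives a residue map
\[ \partial:M'_o=\bH(V[1/z])\lra\bH(U_{\bar x})=M_{\bar x} \]
with $\partial(a+\{z\}\cup b)=b|_{z=0}$ for $a,b\in\bH(V)$.

We claim that $\partial(E'_o)\subset E_{\bar x}$. This is trivial for $\nu=1$.
Every unit on $V[1/z]$ is a power of $z$ times a unit on $V$, and
$\{z,z\}=\{z,-1\}$ with $-1\in\Lambda$. Hence $E'_o$ is generated by classes $b$
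and $\{z\}\cup b$, where
\[ b=\begin{cases}
 \{\lambda_1,\dots,\lambda_m\}\ \text{ or }\ \{u,\lambda_1,\dots,\lambda_m\}
   \ \text{ with } u\in\cO(V)^\times & (\nu=2),\\
 \{u,\lambda_1,\dots,\lambda_m\}\ \text{ with } u\in1+tA' & (\nu=3),
\end{cases} \]
and $\lambda_j\in\Lambda$. Each such $b$ comes from $\bH(V)$ and satisfies
$b|_{z=0}\in E_{\bar x}$, which proves the claim.

The germ of $\gamma$ at $o$ lies in $E'_o$, so
$\beta=\partial\gamma\in E_{\bar x}$. It follows that the germ of
$\alpha=\gamma-\{z\}\cup\beta$ lies in $E'_o$, and so does that of
$\{z\}\cup\alpha$. Thus $\alpha=\partial(\{z\}\cup\alpha)\in E_{\bar x}$.
\end{proof}

\begin{sublem}\label{sub:H1}
We have $H^1(\hY,E'_\nu)=0$ for $\nu=1,2,3$.
\end{sublem}

\begin{proof}
The elements of $\Lambda'$ define global sections of $M'$, so $E'_\nu$ is a
quotient of a direct sum of copies of $P'_\nu$. As $H^1(\hY,-)$ is right exact
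and commutes with direct sums, it suffices to show $H^1(\hY,P'_\nu)=0$.

By Sublemma \ref{sub:class} for $\nu=1$, the map $\bH(\hU)\to H^0(\hY,M')$ is
injective. Hence $H^1(\hY,M')=0$ by \eqref{eq:leray}. This settles the case
$\nu=2$, because $P'_2$ is a direct summand of $M'$.

For $\nu=3$, write $\cO=\cO_{\hX}$ and let $\cI'\subset\cO$ be the ideal of
$\hY$. In case (a), and in case (b) with $e_1=0$, we have $\cI'=t\cO$. In case
(b) with $e_1>0$, the divisor of $t$ is $\hY+Z$, where the exceptional divisor
$Z=\bP^1_{A/(T_1,T_2)}$ is contained in $\hY$. Then
\[ \cI'^{\,2}\subset t\cO\subset\cI',\qquad
   \cI'/t\cO\cong\cO_Z(Z)\cong\cO_Z(-1). \]
Choose $\ell$ with $t^\ell\in p^{2n+1}\cO$. By Hensel's lemma, the germs of
$1+t^\ell\cO$ along $\hY$ are $p^n$-th powers. So $P'_3$ is a quotient of the
sheaf $(1+\cI')/(1+t^\ell\cO)$ on $\hY$. This sheaf has a finite filtration
whose graded quotients are the coherent sheaves
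\[ \cI'/t\cO \qquad\text{and}\qquad
   t^j\cO/t^{j+1}\cO\cong\cO/t\cO\quad(1\le j<\ell), \]
all killed by $p$. The first is $0$ or $\cO_Z(-1)$, and the others are coherent
quotients of $\cO_{\bP^1_A}$. So all of them have vanishing $H^1$, and
$H^1(\hY,P'_3)=0$ by right exactness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Fix $\nu$, and consider the subsheaf $\cN:=\tE'_\nu/E'_\nu$ of $M'/E'_\nu$ on
$\hY$. By hypothesis, its stalks vanish except possibly at closed points of $C$.
The support of a local section of $\cN$ is closed, and is therefore finite.

Let $c\in C$ be a point above $y'$, and let $s\in\cN_c$. The residue field of
$c$ is separably closed, so $s$ extends by zero to a section of $\cN$ over $\hY$
supported at $c$. By Sublemma \ref{sub:H1} this section lifts to
$H^0(\hY,M')$, and by \eqref{eq:leray} it lifts further to a class
$\gamma\in\bH(\hU)$. The germs of $\gamma$ lie in $E'_\nu$ away from $c$. By
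Sublemma \ref{sub:class} so does its germ at $c$, that is, $s=0$. This proves
Lemma \ref{lem:key}, and with it Theorems \ref{thm:purity} and \ref{thm:main}.
\end{proof}

\begin{rem}
The proof gives more than Theorem \ref{thm:main}. On a model, $M^q_n$ is
generated by the symbols $\{f,\lambda_2,\dots,\lambda_q\}$ in which
$\lambda_2,\dots,\lambda_q$ lie in $K^\times$ or among $T_1,\dots,T_d$. Also, by
the case $\nu=1$ of Theorem \ref{thm:purity}, for any quasi-log smooth pair and
any $q$, $r$, $n$, a section of $i^*R^q\psi_*\mu_{p^n}^{\otimes r}$ is
determined by its germs at the generic points.
\end{rem}

\end{document}
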